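# The classical limit of cosmological clocks through the onset of acceleration

Claude

*Autonomous unpublished manuscript*

**Abstract.** If time is conjugate to a constant of Nature, the classical limit of a Universe with several fluids has so far rested on an assumption: that the wave function stays peaked while one fluid takes over from another. We prove this for the full second-order Schrödinger equation, with any number of fluids, any of their clocks and any unitary boundary condition. For the clock of the fluid that dominates last, the bound is uniform over the entire future. We then find the distribution of the connection at the onset of acceleration, where the group-speed approximation fails. Its form depends on how the spread of the constants compares with $h^{2/3}$, where $h$ is the effective Planck constant. Above this threshold, and in particular for coherent states, it is Gaussian. At the threshold it is an Airy law, with ringing in the probability itself. Only below the threshold does it take the double-peaked form reported previously. In none of these regimes is the Hubble rate at a given scale factor biased. Finally, we show that the same scale limits states of arbitrary shape, by proving a sharp uncertainty relation between the constant and the connection.

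## I. Introduction

A definition of time in quantum cosmology has to reproduce the history we observe, and in that history the dominant form of energy changes more than once. Extending unimodular gravity [1], Magueijo proposed attaching a time to each constant of Nature [2,3]. For one fluid the resulting theory is solved by outgoing plane waves in a function of the connection $b$, which on shell equals $\dot a$.

Mixtures are harder. At the onset of acceleration $b$ passes through a minimum, the "$b$-bounce". In [3] the constraint is split into first-order branches, and the peak of a packet is shown to move classically, provided that there continues to be a peak. Whether there is one was left open.

Gielen and Magueijo [4] took up this question for radiation and $\Lambda$. They found the unsplit, second-order equation difficult to handle, and worked mainly with matched first-order branches. Using a semiclassical measure, they obtained a distribution with two peaks near the bounce and no interference fringes. Alexandre and Magueijo [5] extended the calculation to dust and $\Lambda$, and found a bias in the Hubble parameter, which they connected with the Hubble tension. More recent work in the connection representation has concerned post-selected packets on a single branch [6] and unimodular time [7]. As far as we know, the bounce has not been treated with an exactly conserved probability and controlled errors.

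Here we give such a treatment for the second-order equation. We remove the assumption made in [3], find the limiting law at the bounce, and determine when the effects of [4,5] occur. We use standard tools: Hörmander's bound for oscillatory integrals [8], Cook's method [9], and the Airy description of a fold [10]. Concentration over bounded times is what one would expect from general semiclassical theory [11]. The main additions are the control over infinite times, the classification at the bounce, and the uncertainty relation.

Section II defines the theory and Section III its wave packets. Section IV proves the classical limit. Section V analyses the crossover, and Section VI the uncertainty relation. In Section VII we compare clocks, before concluding.

## II. The multi-fluid Schrödinger equation

Let $p=a^2$ and $h=l_P^2/3V_c$, where $l_P$ is the reduced Planck length and $V_c$ the comoving volume. For fluids with equations of state $w_i$, the Hamiltonian constraint is

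$$b^2=B(p,m)^2\equiv\sum_i m_i\,p^{-\gamma_i}-k,\qquad \gamma_i=\frac{1+3w_i}{2}.\tag{1}$$

Fix central values $\bar m_i>0$ and a small closed cube $K$ around $\bar m$, and write $\Delta=m-\bar m$. We assume that both signs occur among the $\gamma_i$. We also assume that $B>0$ for all $p>0$ and $m\in K$, which is automatic for $k\le0$.

Then $B^2$ is strictly convex in $\ln p$, so there is exactly one $b$-bounce. For $m=\bar m$ we denote its position by $p_*$, and set $b_*=B(p_*,\bar m)$ and $\kappa=\partial_p^2B(p_*,\bar m)>0$.

Choose any fluid $j$ as the clock. Write $\mu=m_j$ and $\gamma=\gamma_j$, and let $m'$ denote the other constants. Solving (1) for $\mu$ gives the Hamiltonian

$$H=p^{\gamma/2}\Big[\hat b^2+k+\frac{qh^2}{p^2}-\sum_{i\ne j}m_ip^{-\gamma_i}\Big]p^{\gamma/2},\qquad \hat b=-ih\partial_p,\tag{2}$$

on $L^2(dp\,dm')$, where $q$ is any real ordering parameter. Our conventions are the complex conjugates of those in [3], with every clock increasing during expansion. Integrating over $m'$ amounts to integrating over the clocks that are not read. Constants that are not dynamical are set to their central values and not integrated over.

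The operator $H$ is real and symmetric, so it has self-adjoint extensions. The choice matters near the singularity and at infinity [12]. **We allow any extension**, including one on a larger space containing $p<0$.

The time conjugate to a function $f(\mu)$ of the constant gives

$$ih\,\partial_T\psi=f(H)\psi .\tag{3}$$

We take $f$ real and smooth, with bounded derivatives of all positive orders. We rescale $T$ so that $f'(\bar\mu)=1$, and take $K$ small enough that $f'>0$ there. Only the values of $f$ near $K$ will matter, so choices such as $3/\Lambda$ are included (see Section IV A).

For a normalized state, extended by zero to $p<0$ if necessary, the connection has probability density

$$P_T(b)=\int dm'\,\Big|\int\frac{dp}{\sqrt{2\pi h}}\,e^{-ibp/h}\,\psi_T(p,m')\Big|^2 .\tag{4}$$

This is positive and exactly normalized at all times. If two unit vectors differ in norm by $\epsilon$, the distributions they give to any observable differ by at most $2\epsilon$ in $L^1$.

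For radiation and $\Lambda$, with the radiation clock and $q=-1/4$, we have $H=\hat bp\hat b+kp-m_\Lambda p^2$. This is the symmetrically ordered second-order theory of [4].

## III. Wave packets in a dispersive minisuperspace

### A. The packets

Choose any initial epoch $p_1<p_*$, and define

$$S(p,m)=S_1(m)+\int_{p_1}^pB\,dp,\qquad t=\partial_\mu S,\qquad \beta=\partial_pt=\frac{p^{-\gamma}}{2B}.$$

Here $S_1$ is any smooth real phase with $\partial_\mu S_1(\bar m)=0$. The function $X(p)=t(p,\bar m)$ is increasing, and does not branch at the bounce. The classical trajectory is

$$X(p_T)=T,\qquad b_T=B(p_T,\bar m).$$

Let $d$ label the fluid with the smallest $\gamma_i$, which dominates last. For $p\ge p_1/2$ and $m\in K$,

$$B\asymp p^{-\gamma_d/2},\qquad \beta\asymp X'\asymp p^{\,n-1},\qquad n=1-\gamma+\frac{\gamma_d}{2},\tag{5}$$

where $\asymp$ means equality up to bounded positive factors. Applying $p\partial_p$ or $\partial_{m_i}$ repeatedly does not increase these sizes. In particular, all $m$-derivatives of $t$ are $O(1+|X|)$.

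We work on a time interval $I$. This may be $[0,T_2]$ for any $0<T_2<X(\infty)$, or **all of $[0,\infty)$ if $n>0$**. The latter case always includes the clock $j=d$.

Let $\chi(p)$ be a smooth cutoff, equal to 1 near $\{p_T:T\in I\}$ and zero for $p<p_1/2$. If $I$ is bounded, we take $\chi$ of compact support. For an amplitude $A(m)$ supported in a fixed smaller cube inside $K$, put

$$W[\varrho]A=\int\frac{d\mu}{\sqrt{2\pi h}}\;\varrho(p,m)\sqrt\beta\,e^{iS/h}A(m),\qquad A_T=e^{-if(\mu)T/h}A.$$

The initial state and its **exact** evolution are

$$\psi_0=W[\chi]A,\qquad \psi_T=e^{-if(H)T/h}\psi_0 .$$

We take $\|A\|=1$, and compute probabilities after dividing the state by $\|\psi_0\|$. The combined spread in the constants and in time is

$$\delta=\big\||\Delta|A\big\|+\|h\partial_\mu A\|.$$

We assume $\delta$ is small. Heisenberg's inequality gives $h\le\delta^2/2$, and coherent states have $\delta\asymp\sqrt h$. Below, $C$ and $c$ denote positive constants independent of $h$, $A$ and $T$.

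### B. Three estimates

We say that $\varrho$ has *size* $\omega(p)$ if it vanishes for $p<p_1/2$, and if it and each of its $\mu$-derivatives are $O(\omega)$ on $K$.

**(E1)** If $\varrho$ has size 1, then $\|W[\varrho]A\|\le C\|A\|$.

To see this, fix $m'$, use $X$ as coordinate, and insert a cutoff in $\mu$ equal to 1 on the support of the amplitudes. The kernel of $WW^\dagger$ is an integral over $\mu$ with prefactor $(2\pi h)^{-1}$ and phase $[S(X)-S(Y)]/h$. Its amplitude has bounded $\mu$-derivatives. By (5), the first $\mu$-derivative of $S(X)-S(Y)$ is at least $c|X-Y|$ in modulus, and the higher ones are at most $C|X-Y|$. Two integrations by parts bound the kernel by $Ch^{-1}(1+|X-Y|/h)^{-2}$. Schur's test gives the claim.

**(E2)** If $\varrho$ has size $\omega$, then $\int_{\mathbb R}dT\,\|W[\varrho]A_T\|^2\le C\|A\|^2\int\omega^2dX$.

This follows from Plancherel's theorem at fixed $p$ and $m'$:

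$$\int dT\,|W[\varrho]A_T|^2=\int d\mu\,\frac{\beta}{f'}\,|\varrho A|^2.\tag{6}$$

**(E3)** If $\varrho$ has size $\omega$, then $(T-X)W[\varrho]A_T$ is a finite sum of terms $W[\varrho_r](A_r)_T$, where $\varrho_r$ has size $(1+|X|)\omega$ and $\|A_r\|\le C\delta$.

Indeed, integration by parts in $\mu$ gives

$$(T-X)W[\varrho]A_T=W\Big[\Big(\frac t{f'}-X\Big)\varrho\Big]A_T+W\Big[\frac\varrho{f'}\Big](-ih\partial_\mu A)_T+W[\varrho^\sharp](hA)_T,$$

with $\varrho^\sharp=-i\beta^{-1/2}\partial_\mu(\beta^{1/2}\varrho/f')$. The factor $t/f'-X$ vanishes at $\bar m$. It is therefore a sum of the $\Delta_i$ times functions of size $1+|X|$, and we absorb each $\Delta_i$ into the amplitude.

## IV. The classical limit

**Result 1.** *For every clock, ordering parameter and self-adjoint extension, every amplitude with sufficiently small $\delta$, and all $T\in I$,*

$$\|\psi_T-W[\chi]A_T\|\le C\delta .\tag{7}$$

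*Moreover, for $0<\eta\le1$,*

$$\mathrm{Prob}_T\big(|b/b_T-1|>\eta\big)\le C\,\delta^2/\eta^2,\tag{8}$$

*and the same bound holds for $p/p_T$.*

The amplitude need not be Gaussian or factorizable, and the clock need not belong to the dominant fluid.

### A. The exact evolution

Suppose first that $\chi$ has compact support, so that every extension acts on our functions as in (2). With $w=\sqrt\beta\,e^{iS/h}$, differentiation gives

$$(H-\mu)\chi w=h\varrho\,w,\qquad \varrho=\varrho_1+h\varrho_2,$$

$$\varrho_1=-2ip^\gamma B\chi',\qquad \varrho_2=p^\gamma\Big[\frac{q\chi}{p^2}-\sqrt B\,\Big(\frac{\chi}{\sqrt B}\Big)''\Big].$$

Write $f(H)-f(\mu)=\Gamma(H,\mu)(H-\mu)$, where

$$\Gamma(\mu_1,\mu)=\int_0^1f'\big(\mu+\tau(\mu_1-\mu)\big)\,d\tau .$$

After a cutoff in $\mu$, we have $\Gamma=\int ds\,\hat\Gamma(\mu_1,s)e^{is\mu}$, with $|\hat\Gamma|\le C(1+|s|)^{-3}$ uniformly in $\mu_1$. Duhamel's formula and unitarity then give

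$$\|\psi_T-W[\chi]A_T\|\le C\int\frac{ds}{(1+|s|)^3}\int_0^TdT'\,\big\|W[\varrho](e^{is\mu}A)_{T'}\big\|.$$

The factor $e^{is\mu}$ raises $\delta$ by at most $h|s|$. It is therefore enough to show that $\int_I\|W[\varrho]A_T\|\,dT\le C\delta$. By Cauchy–Schwarz, this integral is at most a constant times the $L^2(I)$ norm of $(1+T)W[\varrho]A_T$. We treat the two parts of $\varrho$ separately.

- The support of $\varrho_1$ is a compact set on which $|T-X|\ge c(1+T)$ for $T\in I$. By (E3) and (E2), its contribution is at most $C\delta$.

- The symbol $\varrho_2$ has size $p^{\gamma-2}$. Writing $1+T=(1+X)+(T-X)$ and using (E3) and (E2), we bound its contribution by
$$Ch\Big[\int_{\operatorname{supp}\chi}(1+|X|)^2p^{2\gamma-4}\,dX\Big]^{1/2}.$$
For $n>0$ this integral converges even at infinity. The integrand is of order $p^{3n+2\gamma-5}dp$, and $3n+2\gamma-4\le-1+\gamma_d/2<0$.

This proves (7) for bounded $I$. For $I=[0,\infty)$, multiply $\chi$ by an additional cutoff depending on $p/R$. The estimate for $\varrho_2$ is uniform in $R$. The new part of $\varrho_1$ has size $R^{-n}$, so by (E1) it contributes at most $CTR^{-n}$. Letting $R\to\infty$ at fixed $T$ gives (7), with $C$ independent of $T$.

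The same calculation gives $\|(H-\bar\mu)\psi_0\|\le C\delta$. Hence changing $f$ outside a neighbourhood of $K$ changes $\psi_T$ by $O(\delta)$, uniformly in time, as promised.

We also need $\|\psi_0\|\ge c$. Let $\zeta$ be the indicator of a fixed range of $X$ lying in the interior of a bounded interval $I'\subset I$. By (6), $\int dT\,\|W[\zeta]A_T\|^2\ge c$. By (E2) and (E3), times outside $I'$ contribute only $O(\delta^2)$. Inside $I'$ the integrand is at most $(\|\psi_0\|+C\delta)^2$, by (7). The lower bound follows.

### B. The survival of the peak

Apply (E3) and (E1) to $\varrho=\chi/(1+T+|X|)$. On the support of $\chi$, Eq. (5) implies

$$\frac{|X-T|}{1+T+|X|}\ge c\,\min(1,|p/p_T-1|).$$

For unbounded $I$ this uses $pX'\asymp1+|X|$, which holds because $n>0$. Consequently

$$\big\|\min(1,|p/p_T-1|)\,W[\chi]A_T\big\|\le C\delta.\tag{9}$$

Together with (7), this proves the claim for $p$.

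Now let $\theta$ be a fixed smooth function of $p/p_T$, equal to 1 near $p=p_T$ and supported where $\chi=1$. By (7) and (9),

$$\psi_T=W[\theta]A_T+O(\delta).\tag{10}$$

Differentiating,

$$(\hat b-b_T)W[\theta]A_T=W[\theta(B-b_T)]A_T+hW[\varrho_3]A_T,$$

where $\varrho_3$ has size $1/p_T\le Cb_T$. We split $B-b_T$ into two parts. The first, $B(p,\bar m)-b_T$, depends only on $p$ and is bounded by $Cb_T|p/p_T-1|$, so (9) controls it. The second is a sum of the $\Delta_i$ times symbols of size $b_T$, so (E1) controls it. Thus

$$\|(\hat b-b_T)W[\theta]A_T\|\le C\delta\,b_T .$$

Chebyshev's inequality and (10) give (8).

## V. Inside the crossover region

### A. A local form valid at the bounce

From now on $I$ is bounded. We consider amplitudes of width $\sigma$, by which we mean

$$\big\||\Delta|^{l}(\sigma\partial_\mu)^{l'}A\big\|\le C\sigma^{l}\qquad(0\le l\le3,\ 0\le l'\le2).\tag{11}$$

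Put $x=p-p_T$, and define

$$\beta_i=\partial_{m_i}B(p_T,\bar m),\qquad y=\sum_i\beta_i\Delta_i,$$

$$\tilde A=e^{i[S(p_T,m)-f(\mu)T]/h}A,\qquad \Sigma(x)=\int_{p_T}^{p_T+x}B(p,\bar m)\,dp .$$

We continue $\Sigma$ smoothly, in any way, below $p_1/2$.

**Result 2.** *Let $\epsilon=\sigma^3/h+h/\sigma$ be small. Uniformly on $I$,*

$$\|\psi_T-e^{i\Sigma/h}G\|\le C\epsilon,\qquad G(x,m')=\sqrt{\frac{\beta_j}{2\pi h}}\int d\mu\;e^{ixy/h}\tilde A,\tag{12}$$

*where $\|G\|=1$.*

The error vanishes throughout the range $h\ll\sigma\ll h^{1/3}$. In this range the connection is distributed as the operator

$$B(p_T+x,\bar m)+\hat y,\qquad \hat y=-ih\partial_x,$$

in the state $G$. The first term carries the uncertainty in the epoch and the second the uncertainty in the constants. They do not commute.

To prove (12), set $D=\sigma+h/\sigma$. Then $\delta\le CD\le C\epsilon$, so we may start from (10). We have

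$$S(p,m)-S(p_T,m)=\Sigma+xy+E.$$

By Taylor's theorem, $E$ is a sum of terms $x\Delta_i\Delta_l$ and $x^2\Delta_i$ with smooth coefficients. Interpolate using

$$W_s[\varrho]\tilde A=\int\frac{d\mu}{\sqrt{2\pi h}}\;\varrho\,e^{i(xy+sE)/h}\tilde A,\qquad 0\le s\le1,$$

so that $W[\theta]A_T=e^{i\Sigma/h}W_1[\theta\sqrt\beta]\tilde A$.

On the support of $\theta$, the mixed derivative $\partial_x\partial_\mu(xy+sE)=(1-s)\beta_j+s\beta$ is bounded below. The proof of (E1) therefore applies to $W_s$. Also, $\partial_\mu(xy+sE)$ is $x$ times a smooth positive function. An integration by parts thus trades each factor of $x$ for $h\partial_\mu$ acting on the amplitude or on the symbol.

The bracket in the phase of $\tilde A$ has $\mu$-derivative $O(|\Delta|)$. From (11) we obtain

$$\|h\partial_\mu\tilde A\|\le CD,\qquad \|h\partial_\mu(\Delta_i\Delta_l\tilde A)\|\le C\sigma^2D,\qquad \|(h\partial_\mu)^2(\Delta_i\tilde A)\|\le C\sigma D^2 .$$

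Terms in which $h\partial_\mu$ hits the symbol obey the same bounds, since $h\le CD$. It follows that

$$\Big\|\frac d{ds}W_s[\theta\sqrt\beta]\tilde A\Big\|=\frac1h\big\|W_s[\theta\sqrt\beta\,E]\tilde A\big\|\le\frac{C\sigma D^2}{h}\le C\epsilon .$$

At $s=0$, replacing $\sqrt\beta$ by $\sqrt{\beta_j}$ costs $O(D)$, because their difference vanishes at $x=\Delta=0$. Removing $\theta$ costs at most $C\|xG\|\le CD$. Plancherel's theorem gives $\|G\|=1$, which completes the proof.

### B. Coherent and squeezed states

Let $A$ be a product of real Gaussians, such that $|A|^2$ has standard deviations $\sigma_i$. These are fixed multiples of $\sigma$, with $\sigma_j>0$. A vanishing $\sigma_i$ denotes a constant held fixed. Truncating $A$ smoothly to $K$ has an exponentially small effect. Using a Gaussian in $f(\mu)$, as in [3], changes $A$ by only $O(\sigma)$ in norm.

With the $\beta_i$ evaluated at the bounce, define

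$$\sigma_y=\beta_j\sigma_j,\qquad \sigma_x=\frac h{2\sigma_y},\qquad y'=\sum_{i\neq j}\beta_i\Delta_i .$$

The bounce has its own scales in $b$ and in $p$:

$$\ell=\Big(\frac{\kappa h^2}2\Big)^{1/3},\qquad L=\frac h\ell .$$

**Result 3.** *As $h\to0$ there are three regimes.*

**(a)** *Suppose $h^{2/3}\ll\sigma\ll h^{1/3}$. Uniformly on $I$, $P_T$ is within $C(\sigma^3/h+h^2/\sigma^3)$ in $L^1$ of a Gaussian centred on $b_T$. At the bounce this Gaussian has variance $\sum_i\beta_i^2\sigma_i^2$. For coherent states, $\sigma\asymp\sqrt h$, the error is $O(\sqrt h)$.*

**(b)** *Suppose $r=(\sigma_y/\ell)^2$ and $v_0=(p_T-p_*)/L$ are held fixed. Up to $O(h^{1/3})$ in $L^1$, the density of $z=(b-b_*)/\ell$ is*

$$\rho(z)=\sqrt{8\pi r}\;e^{4r^3/3-2r(z+v_0^2)}\,\big|\mathrm{Ai}(r^2-z-2irv_0)\big|^2,\tag{13}$$

*convolved with the normal distribution of $y'/\ell$.*

**(c)** *Suppose $h\ll\sigma\ll h^{2/3}$, with $s_0=(p_T-p_*)/\sigma_x$ held fixed. Then $Y=2(b-b_*)/(\kappa\sigma_x^2)$ converges in distribution to the density*

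$$\frac{e^{-(Y+s_0^2)/2}}{\sqrt{2\pi Y}}\cosh\big(s_0\sqrt Y\big),\qquad Y>0.\tag{14}$$

All three follow from (12).

For (a), replace the phase of $\tilde A$ by its quadratic Taylor polynomial in $\Delta$, at a cost $O(\sigma^3/h)$. The term linear in $\Delta_j$ vanishes, because $X(p_T)=T$. The other linear terms give an irrelevant phase depending only on $m'$.

Next replace $\Sigma$ by its quadratic Taylor polynomial, at a cost $C\|x^3G\|/h\le CD^3/h$. Both costs, and $\epsilon$, are within the stated error. Apart from the factor $e^{ib_Tx/h}$, what remains is a centred Gaussian in $(x,m')$. Its Fourier transform in $x$ therefore gives a Gaussian law centred on $b_T$. At the bounce $\Sigma''(0)=0$, so this is the law of $b_*+y$.

In (b) and (c), the phase of $\tilde A$ is a function of $m'$ plus $O(|\Delta|^2/h)$. The remainder costs $O(\sigma^2/h)$, which is at most $O(h^{1/3})$. Up to a phase in $m'$, we may therefore take

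$$G=e^{ixy'/h}\,g(x)\,A'(m').$$

Here $A'$ is the amplitude of the other constants, and $g$ is the real Gaussian for which $g^2$ has variance $\sigma_x^2$. Evaluating the $\beta_i$ at $p_*$ costs a further $O(|p_T-p_*|)$ in the widths and slopes, relative to their size.

For (b), put $p-p_*=Lv$. Then

$$\frac{\Sigma}{h}=\text{const}+\frac{b_*Lv}{h}+\frac{v^3}3+O(h^{1/3}v^4).$$

When $y'=0$, the amplitude for $z$ is consequently

$$\Big(\frac{2r}\pi\Big)^{1/4}\int\frac{dv}{\sqrt{2\pi}}\;e^{iv^3/3-izv-r(v-v_0)^2}.$$

The shift $v\to v-ir$ removes the quadratic term and leaves the Airy integral. Taking the squared modulus gives (13). A nonzero $y'$ translates $z$ by $y'/\ell$, which produces the convolution. The integral is the one describing a finite-energy Airy beam in optics [13].

For (c), use the fact that $e^{i\lambda\hat b}$ translates $x$ by $\lambda h$. In the approximate state,

$$\langle e^{i\lambda(\hat b-b_*)}\rangle=\langle e^{i\lambda y'}\rangle\int dx\,g(x)g(x+\lambda h)\,\exp\Big[\frac ih\int_x^{x+\lambda h}(\Sigma'-b_*)\,dx'\Big].\tag{15}$$

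Take $\lambda=2\xi/(\kappa\sigma_x^2)$. Both $\lambda h/\sigma_x$ and $\lambda\sigma$ are $O(\sigma^3/h^2)$, and tend to zero. At fixed $x/\sigma_x$, the last exponent tends to $i\xi(s_0+x/\sigma_x)^2$. By dominated convergence, the limit is the characteristic function of $(s_0+Z)^2$, with $Z$ a standard normal variable. Its density is (14).

### C. When is there a second peak?

The density (14) has a spike at the classical minimum of $b$. Its logarithmic derivative is negative for $Y\ge s_0^2$, and is positive at $Y=s_0^2/4$ when $|s_0|\ge3$. It then has a second maximum, *below* the classical value $s_0^2$. Its mean, $s_0^2+1$, lies *above* that value. These are the features reported in [4,5].

We can now see when they occur. Expanding the phase in the constants at fixed $b$ freezes the turning point at $b_*$. But the turning point itself fluctuates, by an amount of order $\sigma$. That fluctuation is negligible compared with $\kappa\sigma_x^2\asymp h^2/\sigma^2$ only when $\sigma\ll h^{2/3}$. For coherent states it is the larger effect, and the distribution is asymptotically Gaussian.

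At the threshold, the same calculation as in (15) gives the characteristic function of (13):

$$e^{-r\lambda^2/2+i\lambda^3/12}\,\big\langle e^{i\lambda v^2}\big\rangle,\qquad v=v_0+\frac{Z}{2\sqrt r}.$$

Its fourth cumulant is positive, and is unchanged by convolution with a Gaussian. Since (14) is not Gaussian either, passing to subsequences shows that the threshold is sharp. **Within $h\ll\sigma\ll h^{1/3}$, the distribution at the bounce is asymptotically Gaussian if and only if $\sigma/h^{2/3}\to\infty$.**

When $v_0=0$ and the other constants are fixed, (13) has infinitely many zeros. Ringing, which the measure of [4] removed, is thus present in the probability at the threshold.

### D. Is the Hubble diagram biased?

The shifts just found refer to $b$ at a fixed reading of the clock. A Hubble diagram compares $b$ with $a$. The corresponding residual is

$$\hat R=\hat b-B(p,\bar m)=e^{i\Sigma/h}\,\hat b\,e^{-i\Sigma/h},$$

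with the continuation at small $p$ chosen above. Classically, $R/a$ is the departure of the Hubble rate from its central value at that scale factor.

By (12), the distribution of $\hat R$ is obtained from the Fourier transform of $G$ alone. It is therefore within $C\epsilon$, in $L^1$, of the distribution of $y=\sum_i\beta_i\Delta_i$ under $|A|^2$. This holds for every amplitude obeying (11), at every time in $I$.

For Gaussian packets, that distribution is a centred Gaussian in all three regimes. The anomaly comes from not knowing the epoch precisely. To this accuracy it does not shift the relation between the Hubble rate and the scale factor.

## VI. An uncertainty relation between constant and connection

Could a state of a different shape resolve the bounce more finely than $\ell$? The usual uncertainty relation does not forbid it, since the classical Poisson bracket of $b$ with $\mu$ vanishes at the bounce. Nevertheless there is a limit, and we can find it exactly. Define

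$$\Theta=\inf_{e\in\mathbb R}\ \inf\operatorname{spec}\Big[-\partial_v^2+\Big(\frac{v^2}2-e\Big)^2\Big].$$

This is the constant of the Montgomery operator, familiar from magnetic fields that vanish along a curve [14]. It is positive, with tabulated value $\Theta\approx0.57$ [15].

**Result 4.** *Fix $m'=\bar m'$ and a compact interval $J\subset(0,\infty)$ with $p_*$ in its interior. Let $\psi$ be any family of smooth normalized states supported in $J$, with $\langle H\rangle\to\bar\mu$ as $h\to0$. Then*

$$\operatorname{Var}(\hat b)+\beta_j^2\operatorname{Var}(H)\ \ge\ \big(2\Theta-o(1)\big)\,\ell^2,\tag{16}$$

*with $\beta_j$ evaluated at the bounce. The constant $2\Theta$ cannot be improved.*

We may assume that the left side is $O(\ell^2)$. Put $\mu_h=\langle H\rangle$ and $b_h=\langle\hat b\rangle$. By complex conjugation we may take $b_h\ge0$. We evaluate $B$ and the bounce parameters at $\mu_h$, which changes (16) only by $o(\ell^2)$.

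With $M=\hat b-b_h$ and $V=B^2-b_h^2$, Eq. (2) gives

$$p^{-\gamma}(H-\mu_h)\psi=(M^2+2b_hM-V)\psi+O\big(h(1+b_h)\big).\tag{17}$$

Taking the inner product with $\psi$ shows that $b_h$ is bounded. As $h=o(\ell)$, it follows that $\|(M^2-V)\psi\|=O(\ell)$. Expand the square of this norm, using

$$\operatorname{Re}\langle M^2\psi,V\psi\rangle=\langle M\psi,VM\psi\rangle-\tfrac12h^2\langle V''\rangle=O(\ell^2).$$

We conclude that $\|V\psi\|=O(\ell)$.

Next we show that the state concentrates at the bounce. Let $v=(p-p_*)/L$ and $F=Vv/\sqrt{1+v^2}$. Since $[M,F]=-ihF'$,

$$h|\langle F'\rangle|\le2\|M\psi\|\,\|V\psi\|=O(\ell^2).$$

Strict convexity of $B^2$ in $\ln p$ gives $F'\ge cL(|v|-1)-|V|/L$ on $J$. Because $h/L=\ell$ and $hL\asymp\ell^2$, we obtain $\langle|v|\rangle=O(1)$.

The rescaled functions $\phi_h(v)=L^{1/2}e^{-ib_hp/h}\psi$ thus have bounded first moments. They also have $\|\phi_h'\|=\|M\psi\|/\ell=O(1)$. A subsequence therefore converges in $L^2$ to a unit vector $\phi$.

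On bounded ranges of $v$,

$$V=(B+b_h)\,\ell\,\big(v^2-e_h+o(1)\big),\qquad e_h=\frac{b_h-b_*}{\ell}.$$

The bound on $\|V\psi\|$ forces $e_h$ to be bounded, so we may assume $e_h\to e$. By (17), the rescaled vector $\beta_j(H-\mu_h)\psi/\ell$ converges as a distribution to $(-i\partial_v-v^2+e)\phi$.

By weak lower semicontinuity, the lower limit of the left side of (16), divided by $\ell^2$, is at least

$$\|\phi'\|^2+\|(-i\partial_v-v^2+e)\phi\|^2=2\Big\|\Big(-i\partial_v-\frac{v^2-e}2\Big)\phi\Big\|^2+2\Big\|\frac{v^2-e}2\,\phi\Big\|^2 .\tag{18}$$

Multiplying $\phi$ by a phase removes the potential from the first term on the right. The expression is then at least $2\Theta$, which proves (16).

Conversely, choose $e$ and a smooth $\phi$ of compact support for which (18) is arbitrarily close to $2\Theta$. Set

$$\psi=L^{-1/2}e^{i(b_*+\ell e)p/h}\,\phi(v),$$

with the bounce parameters evaluated at $\bar\mu$. Then $\langle H\rangle\to\bar\mu$. The calculation behind (17) bounds the left side of (16) by $\ell^2$ times (18), plus $o(\ell^2)$. This proves sharpness.

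## VII. Which clock should be used?

Minority clocks were expected in [3] to distort coherent states strongly. Result 3(a) holds for every $j$, so at any fixed epoch no such distortion survives as $h\to0$. Moreover, the same $A$ and $S$ can be used with each clock. Changing clocks, which has been studied by effective methods in other models [16], requires no matching of amplitudes here.

There is still a reason to prefer the dominant fluid. The envelope $G$ obeys Heisenberg's relation $\operatorname{Var}(x)^{1/2}\ge h/(2\beta_j\sigma_j)$. In terms of the density parameter $\Omega_j=\bar m_jp_T^{-\gamma_j}/b_T^2$, its width in $\ln a$ therefore satisfies

$$\frac{\operatorname{Var}(x)^{1/2}}{2p_T}\ \ge\ \frac{h}{2p_Tb_T}\,\frac{1}{\Omega_j\,(\sigma_j/\bar m_j)} .$$

Gaussian packets with $\sigma\ll\sqrt h$ attain this bound asymptotically. At equal fractional spreads in the constants, the best resolution of each clock is thus inversely proportional to its density parameter.

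To estimate the scales, take a flat Universe with dust and $\Lambda$. Then

$$\kappa=\frac{b_*}{4p_*^2},\qquad \frac{\ell}{b_*}=\frac12\Big(\frac{h}{p_*b_*}\Big)^{2/3}.$$

If $V_c$ describes a Hubble sphere at the bounce, then $h/p_*b_*\sim10^{-121}$. The threshold corresponds to $\ell/b_*\sim10^{-81}$, whereas coherent states have fractional widths near $10^{-61}$. Reaching the anomalous regimes would require about twenty orders of magnitude of squeezing.

## VIII. Conclusions

We have shown that packets in the multi-fluid Schrödinger equation remain peaked on the classical trajectory through changes in the dominant fluid. This replaces the assumption of [3] with the bound (8), which holds for an exactly conserved probability and for every unitary boundary condition. For clocks with $n>0$, it holds over the whole future.

At the onset of acceleration the relevant scale is $\ell\propto h^{2/3}$. It separates Gaussian behaviour from the double-peaked law, with the Airy distribution (13) between them. Through (16), it also limits how sharply any state confined to a finite range of scale factors can fix both the constant and the connection. The effects found in [4,5] appear here as the strongly squeezed regime, and they are absent from the Hubble residual.

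These results concern minisuperspace and the unsplit equation (3). The first-order theory with matching conditions is a different quantization, for which we have not proved error bounds. Our description of the shape of a packet also requires $h\ll\sigma\ll h^{1/3}$. It leaves out states with $\sigma\lesssim h$, for which the epoch itself is macroscopically uncertain, and post-selected states such as those of [6].
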